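\documentclass[twocolumn,amsfonts,amssymb,amsmath]{revtex4}

\begin{document}

\title{Multivariate phase space reconstruction from prescribed variables\\
with a bounded number of integer time delays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The iterative selection of variables and time delays is given an embedding
theorem that requires neither generic variables nor adjustable sampling
times. For a real analytic system of dimension $d$, the least number of delay
coordinates lies between an aliasing number $\kappa$ and $(2d+1)\kappa$, and
both bounds are attained. If one variable is free of aliasing, $2d+1$ integer
delays suffice, each of which need only avoid a set of density zero, whereas
equally spaced delays can require arbitrarily many coordinates. A nearest
neighbor rule meets the bound $(2d+1)\kappa$ on sufficiently long noise-free
records. For observable flows whose ergodic measures are hyperbolic, aliasing
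occurs for at most countably many sampling times. The Lorenz system and two
exactly solvable families serve as case studies.
\end{abstract}

\maketitle

Reconstructing a phase space from measured time series requires a choice of
variables and of time delays. Garcia and Almeida \cite{GA} proposed to make
this choice one coordinate at a time, using a nearest neighbor statistic and
allowing different delays \cite{GA0}, until the false nearest neighbors
\cite{KBA} disappear. Their method and its successors \cite{Pec,VK,Kra} are
supported by numerical evidence. The embedding theorems usually invoked for
them \cite{Tak,SYC,DS} concern generic measurement functions. So do the almost
sure theorem of Ref.~\cite{BGS} and the recent convergence theorem for false
nearest neighbors \cite{Spi}. An analyst, however, is handed particular
variables at a particular sampling time, and cannot perturb either.

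Two kinds of result apply to prescribed variables. Sontag's theorem
\cite{Son02} implies that $2d+1$ generic real observation times suffice for an
observable analytic flow of dimension $d$. It uses analytic dependence on the
observation time, so it says nothing about a given sampling grid or about a
map. In discrete time, chain conditions show that some finite number of
samples suffices \cite{Son79}, but give no bound in terms of $d$. Unevenly
spaced samples of linear systems are studied in Refs.~\cite{KLM,NK}. This
report obtains a sharp bound for nonlinear systems with prescribed variables
and integer delays, together with a selection rule that meets it. The
reduction of dimension by one at each step follows Sontag. The argument that
replaces analytic dependence on time comes from work on the dynamical
Mordell--Lang problem \cite{BGT}.

Consider a real analytic diffeomorphism $T$ of a $d$-dimensional analytic
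manifold $M$, which is a closed submanifold of a Euclidean space. Let $K=T(K)$
be a compact set with more than one point, for example a strange attractor.
The $k$ variables are analytic functions $h_1,\dots,h_k$ on $M$, and the data
are $x_{(i,j)}=h_j(T^is_0)$. A \emph{coordinate} is a pair $(j,\tau)$ with
$\tau\in\mathbb N=\{0,1,\dots\}$. A finite set $S$ of coordinates defines
\[
\Phi_S(s)=\big(h_j(T^\tau s)\big)_{(j,\tau)\in S}.
\]
We call $S$ an \emph{embedding} if $|\Phi_S(s)-\Phi_S(s')|\ge c\,|s-s'|$ for
some $c>0$ and all $s,s'\in K$. For $K=M$ this is a smooth embedding. The least
size of an embedding is denoted by $m^*$, and $S+t$ is the set $S$ with every
delay increased by $t$. The \emph{density} of $R\subset\mathbb N$ means its
upper Banach density, $\limsup_{n}\max_a|R\cap[a,a+n)|/n$. A finite union of
sets of density zero has density zero.

The selection algorithm has the following steps. Its parameters are a
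reference length $w$, a block size $b$, delay windows $L_1,L_2,\dots$, and two
thresholds $\gamma,\eta>0$.

(i) Form the reference vectors $\Psi_i=(x_{(i+\tau,j)})_{j\le k,\,\tau<w}$ for
$i\le n$. To each pair $a=(i,i')$ with $\Psi_i\ne\Psi_{i'}$ assign the
signature
\[
\zeta(a)=\Big(\Psi_i,\ \Psi_{i'},\
\frac{\Psi_{i'}-\Psi_i}{|\Psi_{i'}-\Psi_i|}\Big).
\]
For any set $C$ of coordinates, let $\rho_C(a)$ be the distance between the
$C$-delay vectors at times $i$ and $i'$, divided by $|\Psi_{i'}-\Psi_i|$.
Start with $S=\emptyset$.

(ii) Call $a$ \emph{false} if $\rho_S(a)\le\eta$. If no pair is false, stop.

(iii) In cycle $\nu$, the candidates are the sets $C$ of at most $b$
coordinates with delays at most $L_\nu$. A false pair is \emph{resolved} by $C$
if $\rho_C(a)\ge\gamma$.

(iv) For every false pair, find the resolved pair with the nearest signature.
Let $G(C)$ be the largest of these nearest neighbor distances, with
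$G(C)=\infty$ if no pair is resolved.

(v) Add to $S$ a candidate that minimizes $G$, and return to (ii).

For $b=1$ each cycle selects one variable and one delay, as in
Ref.~\cite{GA}. Greedy selection of measurements from pairs of states also
appears in Ref.~\cite{OR}. The statistic $G$ favors a candidate that resolves
some false pairs in every region where they occur. We will see that this lowers
the dimension of the set of false pairs.

The analysis treats pairs of states and tangent directions together. Let $B$
consist of the triples $(s,u,\ell)$ with $|u|=1$, $\ell\in\mathbb R$ and
$s,s+\ell u\in M$, where $u$ must be tangent to $M$ at $s$ if $\ell=0$. This is
an analytic manifold of dimension $2d$. Near $\ell=0$ it is parametrized by the
base point, direction and signed length of the chord, measured in a chart of
$M$. For analytic $g$, the divided difference
\[
\Delta g(s,u,\ell)=\frac{g(s+\ell u)-g(s)}{\ell}
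\]
extends analytically to $B$, with value $dg_s(u)$ at $\ell=0$. The vector
$v=\Delta T$ never vanishes, and $\hat T(s,u,\ell)=(Ts,v/|v|,\ell|v|)$ is an
analytic diffeomorphism of $B$. It satisfies
\begin{equation}\label{lift}
\Delta(g\circ T)=|v|\,(\Delta g)\circ\hat T .
\end{equation}
Let $\Omega$ be the closure of the set of triples with $\ell>0$ and
$s,s+\ell u\in K$. It is compact and $\hat T$-invariant. Put
\[
Z(S)=\{\omega\in\Omega:\Delta\Phi_S(\omega)=0\}.
\]
By compactness, $S$ is an embedding exactly when $Z(S)=\emptyset$. By
Eq.~(\ref{lift}), $Z(S+t)=\hat T^{-t}Z(S)$.

Two classical facts are needed. A \emph{global analytic set} is the common zero
set of a family of analytic functions defined on a whole manifold. Its
intersection $Z$ with a fixed compact set, such as $\Omega$, is called
\emph{Zariski closed}. We write $\dim Z$ for the dimension of the smallest
global analytic set containing $Z$, with $\dim\emptyset=-1$.

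(A) Descending chains of Zariski closed sets stabilize. This holds because the
germs of analytic functions along a compact semianalytic set form a Noetherian
ring \cite{Fri}. Each Zariski closed set is therefore a finite union of
irreducible components, and its dimension is the largest of theirs.

(B) A proper global analytic subset of an irreducible global analytic set has
smaller dimension \cite{WB}. Passing to the smallest containing sets gives the
same statement for Zariski closed sets.

The obstruction to a short embedding is aliasing. For $p\ge1$ let
\[
A(S,p)=\bigcap_{i\ge0}Z(S+ip).
\]
These are the pairs that $S$ cannot distinguish when it is read at every $p$th
sample forever. We call $S$ \emph{alias-free} if $A(S,p)=\emptyset$ for all
$p$. A variable $h_j$ is alias-free if $\{(j,0)\}$ is. Define
\[
\kappa_r=\min\{|S|:\ \dim A(S,p)<r\text{ for all }p\ge1\},
\]
with $\min\emptyset=\infty$. Then $\kappa=\kappa_0$ is the least size of an
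alias-free set, and $\kappa_r\le\kappa$.

\medskip\noindent\textbf{Theorem 1.}
\emph{Let $S_0,\dots,S_{2d}$ satisfy $\dim A(S_r,p)<r$ for all $p\ge1$. Choose
$t_{2d},\dots,t_0\in\mathbb N$ in this order. At each step there is a set of
density zero, determined by the earlier choices, such that if these sets are
avoided, $\bigcup_r(S_r+t_r)$ is an embedding. Consequently
\begin{equation}\label{main}
\kappa\le m^*\le\kappa_0+\dots+\kappa_{2d}\le(2d+1)\kappa .
\end{equation}
In particular, $2d+1$ integer delays of any alias-free variable, chosen in this
way, form an embedding.}
\medskip

The proof uses the following lemma. For a single point it is due to Bell,
Ghioca and Tucker \cite{BGT}, who also describe related results of Favre,
Gignac and Petsche. Their argument applies to sets, and we include it.

\medskip\noindent\textbf{Lemma.}
\emph{Let $Y\subset\Omega$, and let $V\subset\Omega$ be Zariski closed. If
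$R(V)=\{t\in\mathbb N:\hat T^tY\subset V\}$ has positive density, it contains a
progression $a+p\mathbb N$ with $p\ge1$.}

\smallskip\noindent\emph{Proof.}
By (A), there is a minimal Zariski closed $W\subset V$ for which $R(W)$ has
positive density. For some $p\ge1$, the set $R(W)\cap(R(W)-p)$ has positive
density. Otherwise, for every $q$, deleting a set of density zero from $R(W)$
would leave only gaps longer than $q$, and $R(W)$ would have density at most
$1/q$. This intersection equals $R(W\cap\hat T^{-p}W)$, so minimality gives
$\hat T^pW\subset W$. Any $a\in R(W)$ now works. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.}
Let $S$ be the set selected before step $r$. We show by downward induction that
$\dim Z(S)\le r$. This holds for $r=2d$, where $S=\emptyset$.

Let $Y$ be a component of $Z(S)$ of dimension $r$, and consider the shifts $t$
with $Y\subset Z(S_r+t)$, that is, $\hat T^tY\subset Z(S_r)$. If they had
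positive density, the Lemma would give $a$ and $p$ with
$\hat T^aY\subset A(S_r,p)$. This is impossible, since $\hat T^aY$ has
dimension $r$. There are finitely many such components, so the shifts excluded
by at least one of them have density zero. For any other shift $t_r$, fact (B)
gives $\dim\big(Y\cap Z(S_r+t_r)\big)<r$ for each of them. Adding $S_r+t_r$ to
$S$ thus makes $\dim Z(S)\le r-1$.

After step $0$ the set $Z(S)$ is empty. Taking $|S_r|=\kappa_r$ gives the upper
bounds. The lower bound holds because $A(S,p)\subset Z(S)$, so every embedding
is alias-free. \hfill$\square$
\medskip

The hypothesis of the last assertion is also necessary for it. If
$A(\{(j,0)\},p)\neq\emptyset$, no number of delays of $h_j$ from $p\mathbb N$
forms an embedding, and no set of density zero excludes all of $p\mathbb N$.
The proof also shows that $\dim Z(S)\le d-1$ after the first $d+1$ steps. The
states that still share their delay vector with another state then form a set
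of Hausdorff dimension at most $d-1$.

Theorem 1 does not say which delays are excluded. The algorithm avoids them
using only the data.

\medskip\noindent\textbf{Theorem 2.}
\emph{Suppose that the forward orbit of $s_0$ is dense in $K$, and that the
reference map $\Psi$ of step (i) is one-to-one on $K$ with injective
differential at each point of $K$. Let $b\ge\kappa$. Take $L_1,\dots,L_{2d+1}$
large, then $\gamma$ small, then $\eta$ small, and then $n$ large, each
depending on the parameters before it. Then the algorithm stops after at most
$2d+1$ cycles and returns an embedding, however ties are broken.}

\smallskip\noindent\emph{Proof.}
The signature extends continuously to $\Omega$ as
$\big(\Psi(s),\Psi(s+\ell u),\Delta\Psi/|\Delta\Psi|\big)$. It is injective by
the assumption on $\Psi$, and we use it to measure distances in $\Omega$. The
ratio $\rho_C=|\Delta\Phi_C|/|\Delta\Psi|$ is continuous on $\Omega$, with zero
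set $Z(C)$. The data pairs become dense in $\Omega$ as $n\to\infty$.

Fix the set $S$ at the start of cycle $\nu$. If $Z(S)=\emptyset$, the algorithm
stops provided $\eta<\min\rho_S$. Otherwise, pick in each component $Y_i$ of
$Z(S)$ a point $y_i$ that lies in no other component. Choose $\epsilon>0$ so
that the closed ball of radius $5\epsilon$ about each $y_i$ misses the other
components. Call a candidate $C$ \emph{bad} if $Y_i\subset Z(C)$ for some $i$.
By (B), any other candidate lowers $\dim Z(S)$.

Let $Q$ be a finite $\epsilon$-net of $Z(S)$, and let $S_0$ be an alias-free set
of size $\kappa$. Apply the Lemma to each point of $Q$. It gives a shift
$C_0=S_0+t$ with $\rho_{C_0}>0$ on $Q$. This set is a candidate once $L_\nu$ is
large. Take $\gamma<\min_Q\rho_{C_0}$.

By compactness, two further statements hold for small $\eta$. First, every
point with $\rho_S\le\eta$ is within $\epsilon$ of $Z(S)$. Second, for every
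candidate $C$ and every $i$ with $Y_i\subset Z(C)$, we have $\rho_S>\eta$ on
\[
\{\omega:\ \mathrm{dist}(\omega,y_i)\le5\epsilon,\ \rho_C(\omega)\ge\gamma\},
\]
because this compact set is disjoint from $Z(S)$.

For large $n$, each point of $Q$ is within $\epsilon$ of a false data pair that
is resolved by $C_0$. Hence $G(C_0)\le3\epsilon$. Each $y_i$ is also within
$\epsilon$ of a false data pair. The algorithm therefore does not stop, and the
second statement gives $G(C)\ge4\epsilon$ for every bad $C$. The selected
candidate is thus not bad, and $\dim Z(S)$ decreases.

The windows $L_1,\dots,L_{\nu-1}$ allow only finitely many sets $S$ at cycle
$\nu$. All requirements can therefore be met simultaneously, in the stated
order. Since $\dim\Omega\le2d$, at most $2d+1$ cycles occur. \hfill$\square$
\medskip

Most time series are samples of a flow, so that $T=\varphi^\delta$ for a
sampling time $\delta$. Let $\varphi$ be a complete analytic flow with vector
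field $f$ that preserves $K$, and let $J$ be a set of variables. Call a set of
times $\Theta$ \emph{sufficient} if the functions $h_j\circ\varphi^t$, with
$j\in J$ and $t\in\Theta$, separate the points of $K$ and their differentials
span $T_s^*M$ at every $s\in K$. An ergodic measure is \emph{hyperbolic} if its
Oseledets subspace of exponent zero is $\mathbb Rf$ almost everywhere. For
linear systems, sampling preserves observability outside a countable set of
$\delta$ \cite{KHN}. For nonlinear systems on compact manifolds, preservation
under fast sampling is treated in Ref.~\cite{AV}. The next theorem allows
arbitrarily slow sampling.

\medskip\noindent\textbf{Theorem 3.}
\emph{Suppose that every ergodic invariant probability measure of the flow on
$K$ is hyperbolic, and that $[0,\infty)$ is sufficient. Then $\delta\mathbb N$
is sufficient for all but countably many $\delta>0$. Hence, for all but
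countably many $\delta$, the map $T=\varphi^\delta$ has $\kappa\le|J|$ and
$m^*\le(2d+1)|J|$.}

\smallskip\noindent\emph{Proof.}
The second claim follows from the first by discarding each $\delta$ that has an
exceptional integer multiple. For the first claim, restrict $\delta$ to a
compact interval $I\subset(0,\infty)$. We run one argument twice.

In the \emph{first run}, $X=M$ and $\psi=\varphi$. The set $E\subset K\times I$
consists of the $(s,\delta)$ at which the covectors
$d(h_j\circ\varphi^{i\delta})_s$, with $j\in J$ and $i\in\mathbb N$, fail to
span. In the \emph{second run}, $X=B$ and $\psi$ is the lifted flow. The set
$E\subset\Omega\times I$ consists of the $(\omega,\delta)$ at which all
$\Delta(h_j\circ\varphi^{i\delta})$ vanish. Let $\pi$ be the projection onto
$\delta$. It suffices to show that $\pi(E)$ is countable in both runs.

Fix finitely many analytic vector fields that span every tangent space, for
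example the projections of the constant fields of the ambient space. Rank
conditions are expressed by minors formed with these fields. In particular, $E$
is Zariski closed. The analytic diffeomorphism
$F(z,\delta)=(\psi^\delta z,\delta)$ of $X\times\mathbb R$ maps $E$ into
itself. The chain $F^nE$ stabilizes by (A), so $F(E)=E$.

Suppose that $\pi(E)$ is uncountable. By (A), there is a minimal Zariski closed
$Y\subset E$ with $F(Y)=Y$ and $\pi(Y)$ uncountable. Every proper invariant
Zariski closed subset of $Y$ then has countable projection. Let $\mathcal I$ be
the ideal of analytic functions on $X\times\mathbb R$ that vanish on $Y$, and
put
\[
\Lambda_y=\bigcap_{g\in\mathcal I}\ker dg_y\qquad(y\in Y).
\]
Then $dF(\Lambda_y)=\Lambda_{Fy}$. Let $\xi$ be the vector field of $\psi$.

\emph{Step 1. For all but countably many $\delta$, each $\Lambda_y$ with
$\pi(y)=\delta$ contains a vector $(v,1)$.}

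Let $q$ be the largest codimension of $\Lambda_y$. Let $Y'\subset Y$ be the set
where $d\pi$ and the $dg$, $g\in\mathcal I$, together have rank at most $q$. It
is Zariski closed and invariant, and $d\pi$ is nonzero on $\Lambda_y$ for
$y\notin Y'$. It is therefore enough to show that $Y'\ne Y$. Assume $Y'=Y$.

The points where the codimension is below $q$ form a proper invariant Zariski
closed subset, which has countable projection. At any other point $y$, choose
$g_1,\dots,g_q\in\mathcal I$ with independent differentials. Near $y$ their
common zero set is an analytic manifold $\Sigma$ containing $Y$. For any
$e_0,\dots,e_q$ among the fixed vector fields, define the derivation
\[
Dg=\det\big(e_ag_1,\dots,e_ag_q,e_ag\big)_{a=0,\dots,q}.
\]
These derivations annihilate $g_1,\dots,g_q$, so they are tangent to $\Sigma$.
By Cramer's rule they span $T_y\Sigma$. Since $Y'=Y$, they satisfy
$D\mathcal I\subset\mathcal I$ and $D\pi\in\mathcal I$. All derivatives of
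$\pi|_\Sigma$ of positive order thus vanish at $y$, and $\pi$ is constant on
$Y$ near $y$. Countably many such neighborhoods cover the points of codimension
$q$. This makes $\pi(Y)$ countable, a contradiction.

\emph{Step 2. For all but countably many $\delta\in\pi(Y)$, some $y\in Y$ with
$\pi(y)=\delta$ has $(\xi,0)\in\Lambda_y$. In the first run it also has
$(0,1)\in\Lambda_y$.}

Take $\delta$ as in Step 1. In the second run, also exclude the countably many
exceptional values of the first run. The fiber of $Y$ over $\delta$ then has no
point with $\ell=0$. It is a compact set of pairs $(s,s')$ of distinct states,
near which $\psi=\varphi\times\varphi$.

Let $\mu$ be an ergodic $F$-invariant probability measure on the fiber. Each of
its marginals on $K$ is ergodic for $\varphi^\delta$. Averaging such a marginal
over times in $[0,\delta]$ gives an ergodic measure of the flow, which is
hyperbolic. The set of Oseledets regular points with zero subspace $\mathbb Rf$
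is invariant under the flow, so it also has full measure for the marginal.
Hence the zero subspace $H$ of $d\psi^\delta$ is spanned by $f(s)$ in the first
run, and by $(f(s),0)$ and $(0,f(s'))$ in the second. By ergodicity, each of
these fields is either zero almost everywhere or nonzero almost everywhere. The
nonzero ones form an invariant frame of $H$, in which $\xi$ has constant
components.

We have $dF(v,a)=(d\psi^\delta v+a\xi,a)$. Thus $dF$ has zero subspace
$H\oplus\mathbb R$, and its other Oseledets subspaces lie in $\ker d\pi$. A
measurable invariant subbundle is the direct sum of its intersections with the
Oseledets subspaces. By Step 1, the space
$\Lambda^0_y=\Lambda_y\cap(H\oplus\mathbb R)$ therefore contains a vector
$(v,1)$ for almost every $y$.

Write all vectors in the invariant frame. Then
$(v+n\xi,1)\in\Lambda^0_{F^ny}$. By Poincar\'e recurrence, for almost every $y$
the subspaces $\Lambda^0_{F^ny}$ converge to $\Lambda^0_y$ along a subsequence.
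Dividing by $n$ gives $(\xi,0)\in\Lambda^0_y$. In the first run $v$ is a
multiple of $\xi$, so $(0,1)\in\Lambda^0_y$ as well.

\emph{Step 3. Conclusion.}

The points with the property in Step 2 form a Zariski closed set. It is
invariant, because $dF(\xi,0)=(\xi,0)$ and $dF(0,1)=(\xi,1)$. Its projection is
uncountable, so it is all of $Y$.

In the first run, this says that $\partial_\delta\mathcal I\subset\mathcal I$.
Fix $(s,\delta)\in Y$. By analyticity, the minors that define $E$ vanish at
$(s,\delta')$ for every real $\delta'$. Taking $\delta'=1/n$ shows that no
finite set of nonnegative rational times yields spanning covectors at $s$. By
continuity no set of nonnegative times does, contrary to the hypothesis.

In the second run, $\xi\mathcal I\subset\mathcal I$. Fix $(\omega,\delta)\in Y$.
Since $\Delta h_j\in\mathcal I$ for $j\in J$, these functions vanish on the
whole flow line through $\omega$. By Eq.~(\ref{lift}),
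$\Delta(h_j\circ\varphi^t)(\omega)=0$ for all $t$. This again contradicts the
hypothesis. \hfill$\square$
\medskip

Hyperbolicity cannot simply be dropped. Take the twist flow $\dot r=0$,
$\dot\theta=r$ on $1\le r\le2$, with $h=r\cos\theta$. The continuous record is
sufficient. Yet for every $\delta\ge2\pi$ there is a circle on which
$r\delta\in2\pi\mathbb Z$, and there the states $\pm\theta$ have the same
samples.

The first case study is the Lorenz system used in Ref.~\cite{GA},
\[
\dot x=10(y-x),\quad\dot y=x(28-z)-y,\quad\dot z=xy-\tfrac83z,
\]
with $K$ its attractor. The flow is complete, because the quadratic terms do
not change $x^2+y^2+z^2$. The attractor is singular hyperbolic \cite{Tuc,AP}.
It carries a uniformly contracted line field and an invariant plane field that
contains the flow direction and on which area is uniformly expanded. Its only
equilibrium is the origin, a hyperbolic saddle. Every other ergodic measure has
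one negative, one zero and one positive exponent, so all ergodic measures are
hyperbolic.

Since $y=x+\dot x/10$, the continuous record of $x$ and $z$ is sufficient.
Outside a countable set of sampling times, however slow the sampling, these two
variables therefore embed the whole attractor with at most $14$ coordinates. On
a compact invariant subset that avoids the origin, $x$ alone is sufficient.
Indeed, $z=28-(\dot y+y)/x$ wherever $x\neq0$, and an orbit with $x\equiv0$
lies on the $z$ axis and tends to the origin. Seven integer delays of $x$ then
suffice, again outside a countable set of sampling times. Fast sampling is
easier. As $t\to0$, the map $(x,z,[x\circ\varphi^t-x]/t)$ converges in $C^1$ on
balls to the invertible linear map $(x,z,10(y-x))$. Three coordinates of the
form selected in Ref.~\cite{GA} thus give an embedding when the delay is short
enough.

The second case study shows that different delays are essential. Fix $q\ge1$
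and an angle $\alpha$ with $\alpha/2\pi$ irrational. On the two-dimensional
torus let $T(x,y)=(x+\alpha,y)$ and
\[
h=(2+\cos x)\big(3+\cos(x-y)\big)\prod_{i=0}^{q-1}\sin(x-iy).
\]
For every $p$, the samples at times $p\mathbb N$ determine the entire function
$\theta\mapsto h(x+\theta,y)$, because the angles $ip\alpha$ are dense. Its
nonreal zeros are simple and come from the first two factors, at the different
heights $\pm\operatorname{arccosh}2$ and $\pm\operatorname{arccosh}3$. They
determine $x$ and $x-y$, and hence the state.

If a tangent vector $(a,a')$ is invisible in these samples, then
$a\,\partial_xh+a'\partial_yh$ vanishes for the given $y$ and all complex $x$.
Evaluation at a zero of the first factor gives $a=0$, and evaluation at a zero
of the second then gives $a'=0$. So $h$ is alias-free, and five integer delays
embed the torus by Theorem 1.

On the other hand, for any $\tau$ the two states $(0,\tau\alpha)$ and
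$(\pi,\tau\alpha)$ both read zero at the times $0,\tau,\dots,(q-1)\tau$.
Applying $T^{-t}$ gives such a pair for any starting delay $t$. Every equally
spaced reconstruction therefore needs more than $q$ coordinates. The advantage
of different delays, observed numerically in Ref.~\cite{GA0}, is unbounded
already for $d=2$.

The last case study shows that Eq.~(\ref{main}) is sharp. Its lower bound is
attained when $T$ is the identity, since then $A(S,p)=Z(S)$. For the upper
bound, consider the real trigonometric polynomials
\[
P(\theta)=c_0+\sum_{l=1}^d\mathrm{Re}\,(c_le^{il\theta}).
\]
The coefficients $c_0,\dots,c_{d-1}$ carry $2d-1$ real parameters. Split them
into two groups carrying $d-1$ and $d$ parameters, placing the real coefficient
$c_0$ in the group whose count is odd. Let $M_1$ consist of the polynomials
with $|c_d|=1$ whose other nonzero coefficients belong to the first group. Let
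$M_2$ consist of those whose nonzero coefficients all belong to the second. Put
$M=M_1\cup M_2$, a disjoint union of two manifolds of dimension $d$. Define
$TP=P(\cdot+\alpha)$ and $h(P)=P(0)$, and let $K$ be given by $|c_l|\le4^d$ for
all $l$.

The samples at times $p\mathbb N$ depend linearly and injectively on $P$, so
$\kappa=1$. Given any $2d$ delays, the polynomial
\[
P_*(\theta)=2^{2d-1}\prod_{i=1}^{2d}\sin\frac{\theta-\tau_i\alpha}{2}
\]
has $|c_d|=1$ and all $|c_l|\le2\max|P_*|\le4^d$. Hence $P_*=P_1-P_2$ with
$P_1\in K\cap M_1$ and $P_2\in K\cap M_2$. These two states agree at all $2d$
delays, so $m^*=2d+1$.

Now take $k$ disjoint copies of this system. Let $h_j$ equal $h$ on the $j$th
copy, and a constant larger than $\max_K|h|$ on the others. Any alias-free set
must use every variable, and the $k$ undelayed variables are alias-free, so
$\kappa=k$. Each copy needs $2d+1$ delays of its own variable. Thus
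$m^*=(2d+1)\kappa$ for every $d$ and every $\kappa\ge1$.

These results identify what sets the size of a multivariate reconstruction. Up
to the factor $2d+1$, it is the number of coordinates needed to remove
aliasing. A single alias-free variable limits the algorithm with $b=1$ to
$2d+1$ coordinates, however many variables were recorded. This bears on the
massively multivariate records that motivated Ref.~\cite{GA}.

The guarantees assume analytic dynamics and noise-free data. They apply to the
measured values before any rank normalization, which need not be analytic. The
windows, thresholds and record length in Theorem 2 are shown to exist but are
not estimated, and no numerical performance is claimed. The bound involves the
dimension of $M$, so for generic variables the box dimension bound of
Ref.~\cite{SYC} can be smaller. Explicit bounds on the delays and on the
tolerated noise remain to be found.

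\begin{thebibliography}{99}

\bibitem{GA} S.P. Garcia and J.S. Almeida. Multivariate phase space
reconstruction by nearest neighbor embedding with different time delays.
{\em Phys.\ Rev.\ E}, 72:027205, 2005. arXiv:nlin/0609029.

\bibitem{GA0} S.P. Garcia and J.S. Almeida.
{\em Phys.\ Rev.\ E}, 71:037204, 2005.

\bibitem{KBA} M.B. Kennel, R. Brown, and H.D.I. Abarbanel.
{\em Phys.\ Rev.\ A}, 45:3403--3411, 1992.

\bibitem{Pec} L.M. Pecora, L. Moniz, J. Nichols, and T.L. Carroll.
{\em Chaos}, 17:013110, 2007.

\bibitem{VK} I. Vlachos and D. Kugiumtzis.
{\em Phys.\ Rev.\ E}, 82:016207, 2010.

\bibitem{Kra} K.H. Kraemer, G. Datseris, J. Kurths, I.Z. Kiss,
J.L. Ocampo-Espindola, and N. Marwan. {\em New J.\ Phys.}, 23:033017, 2021.

\bibitem{Tak} F. Takens. In {\em Dynamical Systems and Turbulence}, Lecture
Notes in Mathematics 898, pages 366--381. Springer, Berlin, 1981.

\bibitem{SYC} T. Sauer, J.A. Yorke, and M. Casdagli.
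{\em J.\ Stat.\ Phys.}, 65:579--616, 1991.

\bibitem{DS} E.R. Deyle and G. Sugihara. {\em PLoS ONE}, 6:e18295, 2011.

\bibitem{BGS} K. Bara\'nski, Y. Gutman, and A. \'Spiewak. A probabilistic
Takens theorem. {\em Nonlinearity}, 33:4940--4966, 2020.

\bibitem{Spi} A. \'Spiewak. On the convergence of the False Nearest Neighbours
algorithm. arXiv:2611.18087, 2026.

\bibitem{Son02} E.D. Sontag. For differential equations with $r$ parameters,
$2r+1$ experiments are enough for identification.
{\em J.\ Nonlinear Sci.}, 12:553--583, 2002.

\bibitem{Son79} E.D. Sontag. On the observability of polynomial systems, I.
{\em SIAM J.\ Control Optim.}, 17:139--151, 1979.

\bibitem{KLM} I. Krauss, V.G. Lopez, and M.A. M\"uller. Sample-based
observability of linear discrete-time systems. In {\em Proc.\ 61st IEEE
Conference on Decision and Control}, 2022.

\bibitem{NK} F. Ng and J.N. Kutz. Stable Takens' embedding theorem for
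non-uniformly-sampled linear systems. arXiv:2608.14001, 2026.

\bibitem{BGT} J.P. Bell, D. Ghioca, and T.J. Tucker. The dynamical
Mordell--Lang problem for Noetherian spaces.
{\em Funct.\ Approx.\ Comment.\ Math.}, 53:313--328, 2015. arXiv:1401.6659.

\bibitem{OR} S.E. Otto and C.W. Rowley.
{\em J.\ Nonlinear Sci.}, 32:69, 2022.

\bibitem{Fri} J. Frisch. {\em Invent.\ Math.}, 4:118--138, 1967.

\bibitem{WB} H. Whitney and F. Bruhat.
{\em Comment.\ Math.\ Helv.}, 33:132--160, 1959.

\bibitem{KHN} R.E. Kalman, Y.C. Ho, and K.S. Narendra.
{\em Contrib.\ Differential Equations}, 1:189--213, 1963.

\bibitem{AV} S. Ammar and J.-C. Vivalda. On the preservation of observability
under sampling. {\em Systems Control Lett.}, 52:7--15, 2004.

\bibitem{Tuc} W. Tucker. {\em Found.\ Comput.\ Math.}, 2:53--117, 2002.

\bibitem{AP} V. Ara\'ujo and M.J. Pacifico. {\em Three-Dimensional Flows}.
Springer, Berlin, 2010.

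\end{thebibliography}

\end{document}
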